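\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\Sp{{\mathbf S}}
\def\qi{{\mathbf i}}
\def\qj{{\mathbf j}}
\def\qk{{\mathbf k}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Spherical cone 3-manifolds are not rigid beyond the angle $\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spherical cone structure on a hyperbolic link is determined by its cone angles, locally and globally, as long as these are $\leq\pi$. We prove that the bound $\pi$ is optimal in both statements. Infinitely many hyperbolic knots carry two non-isometric spherical cone structures for every cone angle slightly larger than $\pi$, and local rigidity fails on a hyperbolic link with all cone angles arbitrarily close to $\pi$. We also construct a hyperbolic link with a continuous family of spherical cone structures whose cone angles are constant and $<2\pi$.
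\end{abstract}

\section{Introduction}

Let $L$ be a hyperbolic link in $S^3$ with $N$ components. A \emph{spherical cone structure} on $L$ is a length metric on $S^3$ which has curvature $1$ outside $L$ and has the form
\[
dr^2+\sin^2 r\,d\theta^2+\cos^2 r\,ds^2,\qquad \theta\in\R/\alpha_i\mathbf Z,
\]
near each point of the $i$-th component. The vector $(\alpha_1,\ldots,\alpha_N)$ of cone angles is its \emph{multiangle}. Euclidean and hyperbolic cone structures are defined similarly. We ask whether the multiangle determines the structure.

For cone angles $<\pi$ it does. This was proved by Kojima \cite{Koj} for hyperbolic structures, by Weiss \cite{Wei1,Wei2} for spherical ones, and by Porti and Weiss \cite{PW} for Euclidean ones, up to scale. The last paper also shows how the three geometries fit together in the cube $(0,\pi)^N$. The natural range for the question is larger. The lower curvature bound persists up to cone angle $2\pi$, and so does the local rigidity of hyperbolic structures \cite{HK}. We show that uniqueness nevertheless breaks down immediately after $\pi$, even for knots.

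\begin{thm}\label{thm:main}
Let $L$ be a hyperbolic Montesinos link made of three rational tangles, whose denominators $q_j\geq2$ satisfy $1/q_1+1/q_2+1/q_3>1$. There is $\varepsilon>0$ such that, for every $\alpha\in(\pi,\pi+\varepsilon)$, the link $L$ carries two non-isometric spherical cone structures with all cone angles equal to $\alpha$.

As $\alpha\to\pi$, the first one converges to a spherical orbifold and the volume of the second one tends to zero.
\end{thm}

\noindent An example is the pretzel knot $P(2,3,3)=8_5$. Adding half twists between the tangles gives infinitely many others.

The next theorem shows that the structures with a given multiangle need not even be isolated.

\begin{thm}\label{thm:flex}
There are a hyperbolic link with three components and an angle $\beta\in(4\pi/3,2\pi)$ with the following property. For every small $\varepsilon>0$ the link carries a one-parameter family of spherical cone structures with multiangle $(\pi+\varepsilon,\pi-\varepsilon,\beta)$, in which each isometry class occurs only finitely many times.
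\end{thm}

\noindent Local rigidity already fails on the link that illustrates the main theorem of \cite{PW}.

\begin{thm}\label{thm:fold}
The Whitehead link carries spherical cone structures $X_s$, for small $s>0$, with cone angles $\alpha_s>\pi$ and $\beta_s>\pi/2$ that tend to $\pi$ and $\pi/2$ as $s\to0$, such that:
\begin{enumerate}
\item $X_s$ is a limit of pairs of spherical cone structures with equal multiangles and non-conjugate holonomies;
\item some multiangles arbitrarily close to $(\alpha_s,\beta_s)$ are not realized by any spherical cone structure close to $X_s$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:local}
There is a hyperbolic link which carries, for every $\varepsilon>0$, a spherical cone structure with all cone angles in $(\pi,\pi+\varepsilon)$ whose deformations are not parametrized by the cone angles.
\end{cor}

\begin{proof}
Take the double cover of $X_s$ branched along the component with angle $\beta_s$. This component is unknotted, so the cover is again $S^3$. The new singular locus is a hyperbolic link with multiangle $(\alpha_s,\alpha_s,2\beta_s)$. The pairs in Theorem~\ref{thm:fold} lift to pairs with non-conjugate holonomies, by Remark~\ref{rem:cover}.
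\end{proof}

\noindent All our examples are spherical. Whether hyperbolic cone structures with angles $<2\pi$ are globally rigid is the main open problem of the subject (see \cite{Yos}), and it is not settled here. Neither is its Euclidean counterpart. Hyperbolic counterexamples with angles $>2\pi$ are given in \cite{Izm}, and the corresponding problem for convex hyperbolic polyhedra is treated in \cite{LX}.

Non-rigid spherical cone manifolds were known in three other situations. The doubles of Schlenker's polyhedra \cite{Sch} are singular along graphs. Kolpakov's flexible examples \cite{Kol} are Seifert fibered, a case which is excluded from Weiss's theorems. Porti \cite[Cor.~1.2]{Por1} found examples that are singular along a knot, but with large cone angles. They come from a fold in the space of Dehn filling parameters near a Nil orbifold. Theorem~\ref{thm:fold} follows his idea, with a second cone angle in place of the second filling parameter.

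The collapsing structure of Theorem~\ref{thm:main} is a spherical analogue of Porti's regeneration of hyperbolic polygons \cite{Por2}, where the inscribed circle plays the same role. Rescaling inside projective geometry is the method of \cite{Dan,CDW}. The representations used for Theorem~\ref{thm:flex} are obtained by bending, as in \cite{PP}.

The paper is organized as follows. Section~\ref{sec:holonomy} collects what we need about representations in $SU(2)$. In Section~\ref{sec:regeneration} we give a criterion for a representation to be the holonomy of a spherical cone structure. Section~\ref{sec:montesinos} describes the fibration of a Montesinos link and computes the variation of the holonomy of its fiber. This is used in Section~\ref{sec:collapse} to prove Theorem~\ref{thm:main}. Theorems~\ref{thm:flex} and~\ref{thm:fold} are proved in Sections~\ref{sec:flex} and~\ref{sec:whitehead}.

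\section{Holonomy representations}\label{sec:holonomy}

Let $M=S^3-L$, and let $\overline M$ be the complement of an open tubular neighborhood of $L$. We identify both the round sphere $\Sp^3$ and $SU(2)$ with the unit quaternions, and $\R^3$ with the imaginary quaternions. A pair $(p,q)\in SU(2)\times SU(2)$ acts on $\Sp^3$ by $x\mapsto pxq^{-1}$. When $p,q\neq\pm1$, this isometry is a rotation about a great circle if and only if $\tr p=\tr q$.

An oriented great circle has the form $s\mapsto xe^{s\nu}$ for a unique unit vector $\nu\in\R^3$, which we call its \emph{direction}. The isometry $(p,q)$ transforms directions by $\Ad q$. For a suitable orientation of $\Sp^3$, the rotation of angle $\alpha$ about this circle is $\pm(xe^{\alpha\nu/2}x^{-1},e^{\alpha\nu/2})$.

The holonomy of a spherical cone structure lifts to a pair
\[
(\lambda,\sigma):\pi_1M\to SU(2)\times SU(2)
\]
by \cite{Cul}. A meridian $m\in\pi_1M$ turns positively around an oriented lift of a component of $L$. Let $\nu(m)$ be the direction of the great circle to which this lift develops. If the cone angle is $\alpha$, then
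\begin{equation}\label{eq:meridian}
\sigma(m)=\pm e^{\alpha\nu(m)/2},\qquad \tr\lambda(m)=\tr\sigma(m)=\pm2\cos(\alpha/2).
\end{equation}
The sign depends only on the component and does not change under deformation. Hence, for angles in $(0,2\pi)$, the traces of the meridians and the cone angles determine each other locally.

\begin{lem}\label{lem:smooth}
Let $\rho:\pi_1M\to SU(2)$ be irreducible, with $\rho(m)\neq\pm1$ for every meridian $m$. Assume that a cocycle $z\in Z^1(\pi_1M;\R^3_{\Ad\rho})$ is a coboundary whenever $z(m)$ is orthogonal to the axis of $\Ad\rho(m)$ for every meridian. Then $\rho$ belongs to an analytic family of representations in $SU(2)$, parametrized by all nearby values of the $N$ meridian traces.

The assumption on cocycles holds if the meridians have trace zero and the group $\pi_1M/\langle\!\langle m^2\rangle\!\rangle$, obtained by killing the squares of all meridians, is finite.
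\end{lem}

\begin{proof}
The component of $z(m)$ along the axis is a nonzero multiple of the derivative of $\tr\rho(m)$ in the direction $z$. By assumption these $N$ linear forms have as common kernel the space of coboundaries, which has dimension $3$. Thus $\dim Z^1\leq N+3$.

By Thurston's estimate \cite[Prop.~3.2.1]{CS}, every component through $\rho$ of the variety of representations in $SL_2(\C)$ has dimension at least $N+3$. So this variety is smooth at $\rho$, its tangent space is $Z^1\otimes\C$, and the meridian traces have independent differentials. The representations in $SU(2)$ form the fixed set of an antiholomorphic involution. Near $\rho$ they are therefore a real analytic manifold on which the traces define a submersion, and we take a local section.

If $\tr\rho(m)=0$, then $m^2$ acts trivially on $\R^3$ and $z(m^2)$ is twice the component of $z(m)$ along the axis. A cocycle as in the statement thus factors through $\pi_1M/\langle\!\langle m^2\rangle\!\rangle$. It is a coboundary when this group is finite.
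\end{proof}

\noindent We shall use the following case of the theorems of Weiss \cite{Wei1}, \cite[Thm.~1.7]{Wei2}. It serves only to decide on which side of $\pi$ our cone angles lie.

\begin{thm}[Weiss]\label{thm:weiss}
Let $X$ be a spherical cone structure with cone angles $<\pi$ on a hyperbolic link. The spherical cone structures close to $X$ are parametrized by their cone angles. Every spherical cone structure on the link with the same multiangle as $X$ is isometric to $X$.
\end{thm}

\section{Regeneration from projective structures}\label{sec:regeneration}

In this section we regard $\Sp^3$ as the space of rays in $\R^4$, on which $GL_4(\R)$ acts.

We call $A\in GL_4(\R)$ \emph{axial} if $\det A>0$ and $\R^4$ is the direct sum of two planes $F=\ker(A-1)$ and $F'=\operatorname{im}(A-1)$. These planes give disjoint circles $S(F)$ and $S(F')$ in $\Sp^3$. The complement of the two circles projects to $S(F)\times S(F')$. The fibers of this projection are open arcs, oriented from $S(F)$ to $S(F')$, which we call the \emph{radii} of $A$. For a rotation they are the geodesics orthogonal to the axis.

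\begin{dfn}\label{dfn:radial}
Let $\Phi:\pi_1M\to GL_4(\R)$ be a representation, and let $E$ be a $\Phi$-equivariant local diffeomorphism from the universal cover of $\overline M$ to $\Sp^3$. The pair $(E,\Phi)$ is a \emph{radial structure} if the following holds for each boundary plane $\widetilde T$ and the meridian $m$ that stabilizes it:
\begin{enumerate}
\item $\Phi(m)$ is axial and $E(\widetilde T)$ is disjoint from $S(F)\cup S(F')$;
\item the radii are transverse to $E|_{\widetilde T}$ and point into the manifold;
\item the projection $\widetilde T\to S(F)$ lifts to an $m$-invariant map $\widetilde T\to\R$.
\end{enumerate}
Lift the projection $\widetilde T\to S(F')\cong\R/2\pi\mathbf Z$ to $\R$. It is equivariant for a lift of the circle map $\Phi(m)|_{S(F')}$. The absolute value of the translation number of this lift is the \emph{angle} at $\widetilde T$.
\end{dfn}

\noindent Removing thin tubes from a spherical cone structure with angles in $(0,2\pi)$ gives a radial structure with the same angles. The same holds for an affine orbifold with singular locus $L$. Indeed, in an orbifold chart the radii leave the axis transversely, so they are transverse to the boundary of a thin tube.

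\begin{prop}\label{prop:regeneration}
Let $(E,\Phi)$ be a radial structure. Let $r_t:\pi_1M\to SU(2)\times SU(2)$ be representations that map the meridians to rotations. Suppose that there are $B_t\in GL_4(\R)$ with
\[
B_t^{-1}\,r_t(\gamma)\,B_t\longrightarrow\Phi(\gamma)\quad\text{as }t\to0,\qquad\text{for all }\gamma\in\pi_1M.
\]
Then, for small $t$, $r_t$ is the holonomy of a spherical cone structure on $L$. Its cone angles converge to the angles of $(E,\Phi)$.
\end{prop}

\begin{proof}
Put $\Phi_t=B_t^{-1}r_tB_t$. By the Ehresmann--Thurston principle \cite{Gol}, there are $\Phi_t$-equivariant local diffeomorphisms $E_t$ that converge to $E$ in the $\mathcal C^1$-topology on compact sets. They can be chosen to depend continuously on $\Phi_t$.

For a meridian $m$, the matrix $\Phi_t(m)-1$ has rank two, like its limit. Its kernel and image therefore converge to $F$ and $F'$. The conditions of Definition~\ref{dfn:radial} are open, so $(E_t,\Phi_t)$ is radial for small $t$. The angles converge because translation numbers are continuous. Hence $(B_tE_t,r_t)$ is a spherical structure on $\overline M$ which is radial.

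It remains to fill in a boundary torus $T$. Take cylindrical coordinates $(r,\theta,s)\in(0,\pi/2)\times\R^2$ around the axis of $r_t(m)$, and lift the developing map near $\widetilde T$ to these coordinates. The group $r_t(\pi_1T)$ lies in the maximal torus that contains $r_t(m)$, so $\pi_1T$ acts by translations in $(\theta,s)$.

By condition 2, the map $(\theta,s):\widetilde T\to\R^2$ is an equivariant local diffeomorphism. It defines a flat metric on the compact surface $T$, so it is a diffeomorphism. Thus $\widetilde T$ is a graph $r=r_0(\theta,s)$, and the manifold lies on the side $r\geq r_0$. By condition 3, $m$ translates $\theta$ only. We glue in the metric completion of $\{0<r\leq r_0\}/\pi_1T$. This is a solid torus with meridian $m$, and the cone angle along its core is the angle at $\widetilde T$.
\end{proof}

\section{The fibration of a Montesinos link}\label{sec:montesinos}

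Let $L$ be a Montesinos link, and let $\mathcal O$ be the orbifold with underlying space $S^3$ and cone angle $\pi$ along $L$. It is Seifert fibered over a polygon $\Delta$ with mirrored sides, which has a corner of angle $\pi/q_j$ for each tangle; see \cite{Dun}.

The fibers over the interior of $\Delta$ are circles. They fill an open solid torus $V\subset M$. The fibers over $\partial\Delta$ are intervals with both ends on $L$, so two arcs of $L$ lie over each side. We orient all these arcs by the same orientation of $\partial\Delta$.

The preimage of a short segment that ends on the $j$-th side is a disc. It is bounded by a regular fiber and meets each of the two arcs once. Hence a suitable generator $f$ of $\pi_1V$ satisfies
\begin{equation}\label{eq:fiber}
f=m_jm_j'\qquad\text{for every side }j,
\end{equation}
where $m_j$ and $m_j'$ are the meridians of the two oriented arcs, taken in this disc.

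For the rest of this section and in the next one, $L$ is as in Theorem~\ref{thm:main}. Then $\Delta$ is a spherical triangle and the Euler number is nonzero. So $\mathcal O=\Sp^3/G$ for a finite group $G$, and the fibration is induced by a Hopf fibration \cite{Dun}. After reversing the orientation if necessary, the fibers are the orbits of the flow $x\mapsto e^{\tau\qi}x$. We denote the generator of this flow by $H$, and the Hopf map by
\[
\xi(x)=x^{-1}\qi\,x\in\Sp^2 .
\]
We use the same letters for their lifts to the universal cover $\widetilde M$.

Let $(\lambda_0,\sigma_0)$ be the holonomy of $\mathcal O$, and let $\sgn:\pi_1M\to\{\pm1\}$ map every meridian to $-1$. The meridians reverse the fibers. Therefore the singular geodesics are orthogonal to $H$, and
\[
\gamma_*H=\sgn(\gamma)H,\qquad \xi(\gamma y)=\sgn(\gamma)\Ad\sigma_0(\gamma)\,\xi(y)
\qquad(\gamma\in\pi_1M,\ y\in\widetilde M).
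\]
We fix a lift $\widetilde V$ of $V$, with stabilizer $\langle f\rangle$, and identify $\Delta$ with the closure of $\xi(\widetilde V)$.

A geodesic $xe^{s\nu}$ orthogonal to $H$ projects to the great circle $e^{-s\nu}\xi(x)e^{s\nu}$, which is orthogonal to $\nu$. Its direction $\nu$ is thus determined by its oriented projection. It follows that
\[
\nu(m_j)=\nu(m_j')=:\nu_j
\]
is a unit normal to the $j$-th side of $\Delta$. The three normals $\nu_j$ point all inwards or all outwards.

\begin{lem}\label{lem:first}
For small $|t|$ there is a spherical cone structure $Y_t$ on $L$ with all cone angles $\pi+t$. It converges to $\mathcal O$ as $t\to0$, and its holonomy $(\lambda_t,\sigma_t)$ is analytic in $t$.
\end{lem}

\begin{proof}
The representation $\sigma_0$ is irreducible, because $\sigma_0(m_j)=\pm\nu_j$ and the $\nu_j$ are linearly independent. Suppose that $\lambda_0$ were reducible. Then a circle of left translations would commute with $G$. It would act on $M$ without fixed points, which is impossible since $L$ is hyperbolic.

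The group $G=\pi_1M/\langle\!\langle m^2\rangle\!\rangle$ is finite, so Lemma~\ref{lem:smooth} applies to $\lambda_0$ and $\sigma_0$. We prescribe the meridian traces by \eqref{eq:meridian} with $\alpha=\pi+t$, and apply Proposition~\ref{prop:regeneration} with $B_t=1$.
\end{proof}

\noindent Let $z(\gamma)=\frac{d}{dt}\big|_{t=0}\sigma_t(\gamma)\sigma_0(\gamma)^{-1}\in\R^3$ be the cocycle tangent to $\sigma_t$.

\begin{lem}\label{lem:incenter}
The function $\xi\mapsto\langle z(f),\xi\rangle$ has no zero on $\Delta$.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:meridian} gives $\langle z(m),\nu(m)\rangle=\frac12$ for every meridian. Since $\Ad\sigma_0(m_j)$ fixes $\nu_j$, relation \eqref{eq:fiber} yields
\[
\langle z(f),\nu_j\rangle=\langle z(m_j),\nu_j\rangle+\langle z(m_j'),\nu_j\rangle=1,\qquad j=1,2,3.
\]
So $z(f)$ is a nonzero multiple of the center of the circle inscribed in $\Delta$.

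The angles of $\Delta$ are $\leq\pi/2$, hence so are its sides. Thus any two vertices have nonnegative scalar product. The center is a combination of the three vertices with positive coefficients. Its scalar product with each vertex, and therefore with each point of $\Delta$, is positive.
\end{proof}

\section{Constructing the collapsing structures}\label{sec:collapse}

The traces in \eqref{eq:meridian} for the angles $\pi+t$ and $\pi-t$ are opposite. Therefore
\[
r_t=(\sigma_t,\ \sgn\cdot\,\sigma_{-t})
\]
also maps the meridians to rotations. We shall prove that it is the holonomy of a cone structure.

Write $\R^4=\R^3\times\R$, and let $B_t(\xi,u)$ be the quaternion $\xi+tu$. For imaginary quaternions we have $z\eta+\eta z=-2\langle z,\eta\rangle$. With $\eta=\Ad\sigma_0(\gamma)\xi$, this gives
\begin{align*}
r_t(\gamma)(\xi+tu)&=\sgn(\gamma)\,(1+tz(\gamma))(\eta+tu)(1+tz(\gamma))+O(t^2)\\
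&=\sgn(\gamma)\big(\eta+t(u-2\langle z(\gamma),\eta\rangle)\big)+O(t^2).
\end{align*}
Hence $B_t^{-1}r_tB_t$ converges to the representation
\begin{equation}\label{eq:limit}
\Phi(\gamma)(\xi,u)=\sgn(\gamma)\big(\eta,\ u-2\langle z(\gamma),\eta\rangle\big).
\end{equation}
It preserves $\Sp^2\times\R$, which we view as an open subset of the space of rays.

We look for a developing map of the form $E=(\xi,u):\widetilde M\to\Sp^2\times\R$, where $\xi$ is the Hopf map. Equivariance means that
\begin{equation}\label{eq:u}
u(\gamma y)=\sgn(\gamma)\,u(y)-2\langle z(\gamma),\xi(\gamma y)\rangle .
\end{equation}
The map $E$ is a local diffeomorphism precisely when the derivative $Hu$ has no zero. By \eqref{eq:u}, $Hu$ descends to a function on $M$.

We first solve \eqref{eq:u} near a component of $L$. Fix a lift of its punctured tube, with meridian $m$, direction $\nu=\nu(m)$ and cylindrical coordinates $(r,\theta,s)$. The peripheral group fixes $\nu$, and $m$ acts on $\nu^\perp$ by $-1$. On this abelian group the cocycle therefore has the form
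\[
z(\gamma)=c(\gamma)\,\nu+v-\Ad\sigma_0(\gamma)v,
\]
for a homomorphism $c$ to $\R$ and a vector $v\in\R^3$. Let $\varphi$ be the linear function of $(\theta,s)$ with $\varphi(\gamma y)=\varphi(y)+c(\gamma)$, and put $n=\langle\nu,\xi\rangle$. Substitution shows that
\begin{equation}\label{eq:local}
u_0=-2\varphi\,n-2\langle v,\xi\rangle
\end{equation}
satisfies \eqref{eq:u} for peripheral $\gamma$.

Solutions of \eqref{eq:u} are sections of a bundle of affine lines over $M$. A partition of unity thus gives a global solution $u_0$ which has the form \eqref{eq:local} near each component of $L$.

\begin{lem}\label{lem:monotone}
There is a smooth function $w$ on $\Sp^3$, with $w\circ\gamma=\sgn(\gamma)w$ for $\gamma\in G$, such that $u=u_0+w$ satisfies $\inf|Hu|>0$.
\end{lem}

\begin{proof}
Let $\Sigma\subset\Sp^3$ be the preimage of $L$, and regard $g=Hu_0$ as a $G$-invariant function on $\Sp^3-\Sigma$. Near $\Sigma$ we have $g=-2n\,H\varphi$, with $n=O(r)$ and $H\varphi=O(1/r)$. So $|g|\leq K$ for some constant $K$.

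For $y\in\widetilde V$, equation \eqref{eq:u} gives $u_0(fy)-u_0(y)=-2\langle z(f),\xi(y)\rangle$. By Lemma~\ref{lem:incenter}, the averages of $g$ over the fibers in $V$ have constant sign and are bounded away from zero. We treat the case where they are $\geq2\delta>0$; the other case is symmetric.

Let $\psi:\Sp^3\to[0,1]$ be a smooth $G$-invariant function which vanishes near $\Sigma$ and equals $1$ outside a thin neighborhood $U$ of $\Sigma$. The function
\[
g_1=\psi g-(1-\psi)K
\]
is smooth on $\Sp^3$, and $g_1\leq g$. The set $\Sigma$ is a finite union of great circles transverse to $H$. Hence the time that a Hopf circle spends in $U$ tends to zero uniformly as $U$ shrinks. For $U$ thin enough, the average $\bar g_1$ of $g_1$ along the Hopf circles is therefore $\geq\delta$ on a dense set, and so everywhere.

Let $w$ be the solution of $Hw=\bar g_1-g_1$ with average zero on each Hopf circle. It is smooth, and by uniqueness $w\circ\gamma=\sgn(\gamma)w$. Finally $Hu=g-g_1+\bar g_1\geq\delta$.
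\end{proof}

\noindent The function $u$ still satisfies \eqref{eq:u}. Thus $E=(\xi,u)$ is a $\Phi$-equivariant local diffeomorphism.

\begin{lem}\label{lem:radial}
On the complement of sufficiently thin tubes, $(E,\Phi)$ is a radial structure with all angles equal to $\pi$.
\end{lem}

\begin{proof}
We keep the notation of \eqref{eq:local}. On $\R^4$ we use the linear coordinates $(\xi^\perp,n,u')$, where $\xi^\perp$ is the component of $\xi$ orthogonal to $\nu$ and $u'=u+2\langle v,\xi\rangle$. By \eqref{eq:limit},
\[
\Phi(m)(\xi^\perp,n,u')=(\xi^\perp,\,-n,\,-u'+2c(m)\,n).
\]
So $\Phi(m)$ is axial, with $F=\{n=u'=0\}$ and $F'=\{\xi^\perp=0\}$.

The functions $n$ and $w$ are smooth on $\Sp^3$. They vanish on the singular axis, because $m$ changes their sign. Along $E$ we therefore have
\[
(n,u')=(n,\,w-2\varphi n)=r\,W(r,\theta,s),
\]
where $W$ is an $\R^2$-valued function which is smooth up to $r=0$. The polar angle $\vartheta$ of $\xi^\perp$ is also smooth up to $r=0$, where $\partial_s\vartheta=\pm2$ and $\partial_\theta\vartheta=0$. In particular condition 3 of Definition~\ref{dfn:radial} holds.

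The Jacobian of $(\vartheta,n,u')$ with respect to $(s,r,\theta)$ is
\[
\pm2r\det(W,\partial_\theta W)+O(r^2).
\]
It also equals $\pm4\,(Hu)\sin r\cos r$, since $d\vartheta\,dn$ is the area form of $\Sp^2$ and the Hopf map multiplies horizontal lengths by $2$. By Lemma~\ref{lem:monotone}, $\det(W,\partial_\theta W)\neq0$ at $r=0$. Consequently
\[
(r,\theta,s)\longmapsto\big(r|W|/|\xi^\perp|,\ \arg W,\ \vartheta\big)
\]
is a local diffeomorphism of manifolds with boundary near $r=0$. The radii are the curves along which the last two coordinates are constant and the first one increases. For small $r_0$ they cross $\{r=r_0\}$ transversely, in the direction of increasing $r$. By equivariance it suffices to check this on a compact fundamental domain, so one $r_0$ works everywhere. This proves conditions 1 and 2.

For fixed $s$ and $r=r_0$, the vector $W$ turns monotonically with $\theta$. The meridian is $\theta\mapsto\theta+\pi$. Since $dn\neq0$ along the axis, $n$ vanishes exactly once in each such period. Thus $W$ makes on average half a turn per period, and the angle is $\pi$.
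\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}:}
By Lemma~\ref{lem:radial} and Proposition~\ref{prop:regeneration}, for small $t>0$ the representation $r_t$ is the holonomy of a spherical cone structure $Z_t$ on $L$, with cone angles close to $\pi$. By \eqref{eq:meridian}, each of them is $\pi+t$ or $\pi-t$.

We claim that $\operatorname{vol}Z_t=O(t)$. In the proof of Proposition~\ref{prop:regeneration}, consider compact fundamental domains for $\overline M$ and for the filling tubes, before applying $B_t$. They develop into a fixed compact subset of $\Sp^2\times\R$, with bounded volume counted with multiplicity. On such a subset the map of rays induced by $B_t$ has Jacobian $O(t)$, which proves the claim.

Next we show that the sign in $\pi\pm t$ is the same for all components. Consider the arc with meridian $m_j$ or $m_j'$. The direction of the axis of its holonomy $r_t$ tends to $\pm\nu_j$. By \eqref{eq:meridian} and the definition of $r_t$, the cone angle is $\pi-t$ if the limit is $\nu_j$, and $\pi+t$ if it is $-\nu_j$. Here the axis is oriented so that the meridian turns positively around it. If the developing map of $Z_t$ induces the same orientation of $M$ as that of $\mathcal O$, this is the orientation along $\partial\Delta$ for every arc. Otherwise it is the opposite one for every arc. As $t\to0$, each arc converges to its side of $\Delta\subset\Sp^2\subset\Sp^3$. The directions of the three coherently oriented sides are all inward normals or all outward normals, and so are the $\nu_j$. The sign is therefore the same for all six arcs.

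Suppose that the cone angles were $\pi-t$. Then $Z_t$ would be isometric to $Y_{-t}$ by Theorem~\ref{thm:weiss}. This is impossible for small $t$, because $\operatorname{vol}Y_{-t}$ tends to $\operatorname{vol}\mathcal O>0$. Hence all cone angles of $Z_t$ are $\pi+t$, and $Y_t$ and $Z_t$ are the two structures of the theorem.\hfill$\square$

\section{A flexible link}\label{sec:flex}

Consider the pretzel link $P(3,3,1,1)$, viewed as a Montesinos link with the two tangles $1/3$ and $7/3$. It has two components $L_1$ and $L_2$, and each of them runs once over each side of the base. Let $L_3$ be a regular fiber. This is a circle around the two parallel strands that join two consecutive tangles. Put $L=L_1\cup L_2\cup L_3$.

The link $P(3,3,1,1)$ is prime, non-split and alternating, and it is not a torus link. So $L$ is an augmented alternating link, and it is hyperbolic by Adams's theorem \cite{Ada}.

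For $\beta\in(4\pi/3,2\pi)$, take two spherical triangles with angles $(\beta/2,\pi/6,\pi/6)$ and glue them along the sides adjacent to the first angle. The result is a disc $\Delta$ with two corners of angle $\pi/3$, a cone point $o$ of angle $\beta$, and area $\beta-4\pi/3$.

The double cover of $S^3$ branched along $L_1\cup L_2$ has first homology of order $24$. In particular the Euler number is nonzero. The usual construction, with a connection whose curvature is a constant multiple of the area form, then gives a spherical cone structure on $L$ with multiangle $(\pi,\pi,\beta)$. It is fibered over $\Delta$ and locally modelled on the Hopf fibration, with $L_3$ over $o$. The length $\ell$ of a regular fiber is proportional to the area of $\Delta$. We fix $\beta$ so close to $4\pi/3$ that $0<\ell<\pi$.

Let $(\lambda_0,\sigma_0)$ be the holonomy. As in Section~\ref{sec:montesinos}, the image of $\lambda_0$ normalizes the circle $e^{\R\qi}$, the meridians of $L_1$ and $L_2$ reverse it, and
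\[
\lambda_0(f)=\pm e^{\pm\ell\qi},\qquad\sigma_0(f)=\pm1 .
\]

\begin{lem}\label{lem:lambda}
The representation $\lambda_0$ satisfies the hypotheses of Lemma~\ref{lem:smooth}.
\end{lem}

\begin{proof}
It is irreducible, since $\lambda_0(f)$ does not commute with the image of a meridian of $L_1$. Let $z$ be a cocycle as in Lemma~\ref{lem:smooth}. It vanishes on the squares of the meridians of $L_1$ and $L_2$.

Let $\widehat M$ be the double cover of $S^3-L_3$ branched along $L_1\cup L_2$. On the corresponding subgroup of index two, $z$ induces a cocycle of $\pi_1\widehat M$. As a module over this group, $\R^3=\R\qi\oplus\C\qj$.

The fiber $f$ is central in $\pi_1\widehat M$ and acts on $\C\qj$ by $e^{\pm2\ell\qi}\neq1$. Hence the second component of $z$ is a coboundary. The first component is a homomorphism to $\R$ which vanishes on the meridians over $L_3$. It factors through a finite homology group, so it is zero. Restriction to a subgroup of finite index is injective in real cohomology, so $z$ is a coboundary.
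\end{proof}

\begin{lem}\label{lem:bending}
There is a continuous family of representations $\sigma_{\varepsilon,\tau}:\pi_1M\to SU(2)$, defined near $(0,0)$ and with $\sigma_{0,0}=\sigma_0$, whose meridian traces are given by \eqref{eq:meridian} for the multiangle $(\pi+\varepsilon,\pi-\varepsilon,\beta)$. For fixed $\varepsilon\neq0$, each conjugacy class of $\Ad\sigma_{\varepsilon,\tau}$ occurs for at most two values of $\tau$.
\end{lem}

\begin{proof}
We deform $\Ad\sigma_0$ among the representations in $SO(3)$ that kill $f$. Such a deformation lifts to $SU(2)$ by continuity.

Join $o$ to the midpoints of the two sides of $\Delta$. The preimages of these segments are two twice punctured discs bounded by $L_3$. They cut $M$ into the complements of the two rational tangles.

By \eqref{eq:fiber}, killing $f$ makes the group of each punctured disc infinite cyclic, generated by a meridian of $L_1$. It turns the group of each tangle into the group of its denominator closure, which is a trefoil. Call these trefoil groups $\Gamma_1$ and $\Gamma_2$. By van Kampen's theorem,
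\[
\pi_1M/\langle\!\langle f\rangle\!\rangle=
\big\langle\,\Gamma_1*_{\langle\mu_1\rangle}\Gamma_2,\ c\ \big|\ c\mu_0c^{-1}=\mu_2\,\big\rangle .
\]
Here $c$ is a meridian of $L_3$, while $\mu_0,\mu_1\in\Gamma_1$ and $\mu_1,\mu_2\in\Gamma_2$ are coherently oriented meridians of $L_1$.

The directions $\nu_j=\nu(\mu_j)$ are the normals to three consecutive sides in the development of $\Delta-\{o\}$. In particular $\nu_0,\nu_2\neq\pm\nu_1$, and $\Ad\sigma_0$ is non-abelian on $\Gamma_1$ and on $\Gamma_2$. The axis of $\Ad\sigma_0(c)$ is the developed cone point $o$, and $\langle o,\nu_0\rangle\neq0$.

We apply Lemma~\ref{lem:smooth} to the trefoil, for which $\pi_1/\langle\!\langle m^2\rangle\!\rangle$ has order $6$. It deforms the representations of $\Gamma_1$ and $\Gamma_2$ so that each $\mu_j$ becomes a rotation of angle $\pi+\varepsilon$ about a unit vector $\nu_j'$ close to $\nu_j$. After a small conjugation the two representations agree on $\mu_1$. Now conjugate the representation of $\Gamma_2$ further, by the rotation of angle $\tau$ about $\nu_1'$.

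It remains to choose the image of $c$. The unit quaternions whose adjoint action takes $\nu_0'$ to $\nu_2'$ form a circle that depends smoothly on these two vectors. For $(\varepsilon,\tau)=(0,0)$ it is $s\mapsto\sigma_0(c)e^{s\nu_0}$. The derivative of the trace along it at $s=0$ is
\[
\pm2\sin(\beta/2)\,\langle o,\nu_0\rangle\neq0 .
\]
By the implicit function theorem we can choose the image of $c$ continuously, with the same trace as $\sigma_0(c)$.

By \eqref{eq:fiber}, the meridian of $L_2$ next to $\mu_j$ is mapped to the inverse of the image of $\mu_j$. This is the rotation of angle $\pi-\varepsilon$ about $\nu_j'$. So all meridian traces are as required.

Finally, for $\varepsilon\neq0$ the number $\langle\nu_0',\nu_2'\rangle$ is a conjugacy invariant. Since $\nu_0',\nu_2'\neq\pm\nu_1'$, it has the form $c_0+c_1\cos(\tau-\tau_0)$ with $c_1\neq0$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:flex}:}
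By Lemmas~\ref{lem:smooth} and~\ref{lem:lambda}, there is a deformation $\lambda_\varepsilon$ of $\lambda_0$ with the same meridian traces as $\sigma_{\varepsilon,\tau}$. Apply Proposition~\ref{prop:regeneration}, without rescaling, to $(\lambda_\varepsilon,\sigma_{\varepsilon,\tau})$. For small $(\varepsilon,\tau)$ it gives a continuous family of spherical cone structures with multiangle $(\pi+\varepsilon,\pi-\varepsilon,\beta)$.

An isometry between two of these structures induces an outer automorphism of $\pi_1M$. There are only finitely many of those, because $L$ is hyperbolic. By Lemma~\ref{lem:bending}, for fixed $\varepsilon>0$ each isometry class therefore occurs for finitely many $\tau$.\hfill$\square$

\section{The Whitehead link}\label{sec:whitehead}

Let now $L$ be the Whitehead link. We use two facts recalled in \cite[\S9]{PW}, due to Hilden, Lozano and Montesinos and to Su\'arez respectively.

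First, $\pi_1M$ is generated by meridians $a$ and $b$ of the two components. An irreducible pair of matrices defines a representation of $\pi_1M$ if and only if the traces $x,y,z$ of $a,b,ab$ satisfy
\begin{equation}\label{eq:cubic}
P(x,y,z):=z^3-xy\,z^2+(x^2+y^2-2)\,z-xy=0 .
\end{equation}
Second, the orbifold with angles $\pi$ and $\pi/2$ around $a$ and $b$ has a Nil structure.

We take for Nil the space $\R^3$ with the metric $dX^2+dY^2+(dZ-X\,dY+Y\,dX)^2$. Its isometries are affine maps, so this orbifold provides a radial structure with angles $(\pi,\pi/2)$.

\begin{lem}\label{lem:nil}
Up to an affine change of coordinates, the holonomy of the Nil structure is
\[
\Phi(a)(X,Y,Z)=(X,\,-1-Y,\,X-Z),\qquad \Phi(b)(X,Y,Z)=(-Y,\,X,\,Z).
\]
\end{lem}

\begin{proof}
A rotation of order four has a vertical axis, so we may assume that the axis of $b$ is the $Z$-axis. The axis of the half turn $a$ is vertical or horizontal. If it were vertical, $M$ would be Seifert fibered, so it is horizontal. Its projection to the $(X,Y)$-plane is a line. This line misses the origin, since $a$ and $b$ generate a cocompact group.

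A rotation and a dilation $(X,Y,Z)\mapsto(kX,kY,k^2Z)$ move this line to $Y=-\frac12$. A vertical translation then moves the axis to $\{Y=-\frac12,\ Z=X/2\}$, which gives the formula for $\Phi(a)$. The map $(X,Y,Z)\mapsto(-X,Y,-Z)$ commutes with $\Phi(a)$ and reverses the sense of the rotation $b$. So we may also assume the formula for $\Phi(b)$.
\end{proof}

\noindent For small $s>0$ put $s'=-2s/(1-s^2)$, so that $2s+s'=s^2s'$. Define $(x,y)$ close to $(0,\sqrt2)$ by
\[
xy=s^2s',\qquad x^2+y^2=2+s^2+2ss'.
\]
Then
\begin{equation}\label{eq:double}
P(x,y,z)=(z-s)^2(z-s'),\qquad x=-\sqrt2\,s^3+O(s^5),\qquad y^2=2-3s^2+O(s^4).
\end{equation}
Write $x=2\cos A$ and $y=2\cos B$, with $A$ close to $\pi/2$ and $B$ close to $\pi/4$. Each small real root $z$ of \eqref{eq:cubic} gives a representation $\rho_z$ in $SU(2)$:
\[
\rho_z(a)=\cos A+\sin A\,(\qj\cos\phi+\qi\sin\phi),\qquad\rho_z(b)=e^{B\qi},
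\]
where the small angle $\phi=\phi(z)$ is determined by $z=xy/2-2\sin A\sin B\sin\phi$.

\begin{lem}\label{lem:Xs}
For small $s>0$, the pair $(\rho_{s'},\rho_s)$ is the holonomy of a spherical cone structure $X_s$. Its cone angles $(\alpha_s,\beta_s)$ tend to $(\pi,\pi/2)$ as $s\to0$.
\end{lem}

\begin{proof}
We have $\phi(s')=\sqrt2\,s+O(s^3)$ and $\phi(s)=-s/\sqrt2+O(s^3)$. Hence both
\[
d=\phi(s')-\phi(s)\qquad\text{and}\qquad\kappa=\phi(s')+\phi(s)
\]
are comparable to $s$. Since $\cos A=O(s^3)$, the meridian $a$ acts on the quaternions, up to an error $O(s^3)$, by
\begin{align*}
1&\mapsto\cos d-\qk\sin d, & \qk&\mapsto-\sin d-\qk\cos d,\\
\qj&\mapsto\qj\cos\kappa+\qi\sin\kappa, & \qi&\mapsto\qj\sin\kappa-\qi\cos\kappa .
\end{align*}
We conjugate by
\[
B_s(T,X,Y,Z)=T+d\,(X\qj+Y\qk+\kappa Z\qi).
\]
The error becomes $O(s)$, and the action of $a$ converges to
\[
(T,X,Y,Z)\mapsto(T,\,X,\,-T-Y,\,X-Z).
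\]
The meridian $b$ fixes $T$ and $Z$, and it rotates $(X,Y)$ by the angle $2B$, which tends to $\pi/2$. In the affine chart $T=1$ the limit is the representation of Lemma~\ref{lem:nil}. So Proposition~\ref{prop:regeneration} applies.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:fold}:}
Fix a small $s$. By Proposition~\ref{prop:regeneration} and \eqref{eq:meridian}, the holonomies of the cone structures close to $X_s$ are obtained as follows. One perturbs $(x,y)$ and chooses a real root of \eqref{eq:cubic} close to $s'$ and a real root close to $s$. The multiangle and $(x,y)$ determine each other.

The root $s'$ is simple, so it persists. At the double root we have
\[
\partial_z^2P=2(s-s')\neq0,\qquad\partial_xP=-\sqrt2+O(s^2)\neq0 .
\]
Keep $y$ fixed. Moving $x$ slightly in one direction splits $s$ into two real roots, which give two structures with the same multiangle. Moving it in the other direction leaves no real root near $s$, which proves assertion 2.

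The two structures have different $SU(2)\times SU(2)$-characters. Changing the lift would change the sign of $x$ or of $y$, and both are nonzero. Exchanging the factors would exchange a root close to $s$ with a root close to $s'$. So the holonomies are not conjugate in $O(4)$, which proves assertion 1.

By \eqref{eq:double} we have $y<\sqrt2$, so $\beta_s>\pi/2$. We also have $x\neq0$, so $\alpha_s\neq\pi$. The inequality $\alpha_s<\pi$ would contradict Theorem~\ref{thm:weiss}. Hence $\alpha_s>\pi$.\hfill$\square$

\begin{rem}\label{rem:cover}
Let $\chi:\pi_1M\to\{\pm1\}$ be given by $\chi(a)=1$ and $\chi(b)=-1$. Since $y\neq0$, the representation $\rho_z$ is not conjugate to $\chi\rho_z$, so its restriction to $\ker\chi$ is irreducible. This restriction therefore determines $\rho_z$ up to conjugation and multiplication by $\chi$, and distinct roots give non-conjugate restrictions. Moreover $\ker\chi$ is generated by $a$, $bab^{-1}$ and $b^2$, whose traces $x$, $x$ and $y^2-2$ are nonzero, so a change of lift cannot identify them either. Thus the two holonomies above remain non-conjugate on $\ker\chi$.
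\end{rem}

\end{document}
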